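\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Least Area Translators with Two Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10, 53C42, 49Q20}
\keywords{Mean curvature flow, translating catenoid, renormalized area, isoperimetric inequality.}

\begin{abstract}
We prove that the translating catenoid has strictly less renormalized area than any other connected, embedded translator with the same two ends. There is no restriction on the dimension or the topology. We also prove a sharp weighted isoperimetric inequality on the bowl soliton, and we show that every translating catenoid has Morse index one.
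\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge 2$. We write points of $\RR^{n+1}$ as $(x,z)\in\RR^n\times\RR$, and we let $r=|x|$. A hypersurface $M\subset\RR^{n+1}$ is a {\bf translator} if it moves upward with unit speed under mean curvature flow, that is, if $\vec H=\ee_{n+1}^\perp$. By Ilmanen~\cite{ilmanen}, translators are the critical points of the {\bf weighted area}
\[
 \Aa(M)=\int_M e^z\,d\mathcal H^n .
\]

In this paper, we determine the translator of least area among those with two prescribed paraboloidal ends.

We first describe the rotationally invariant translators \cite{altschuler-wu,css}. The {\bf bowl soliton} is an entire graph $z=b(r)$ with $b(0)=0$. Its vertical translates
\[
 B_t=\{z=b(r)+t\}
\]
foliate $\RR^{n+1}$. For each $a>0$ there is also a {\bf translating catenoid} (or winglike translator) of neck radius $a$, unique up to vertical translation. It consists of two graphs over $\{r\ge a\}$, joined along their boundaries. Each graph is asymptotic to one of the bowls $B_t$.

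We say that a translator $M$ is {\bf two-ended} if it is smooth, connected and properly embedded, and if outside a compact set it is the union of the graphs of two functions $u_-<u_+$, defined on the exterior of a ball, such that
\[
 u_\pm(x)-b(|x-x_\pm|)\to c_\pm\quad\text{as $|x|\to\infty$}
\]
for some $x_\pm\in\RR^n$ and $c_\pm\in\RR$. Since $b'\to\infty$, the graphs would cross if $x_+\ne x_-$. Thus we may and do assume that $x_+=x_-=0$, and we call $B_{c_-}$ and $B_{c_+}$ the {\bf ends} of $M$.

Such an $M$ has infinite weighted area, but there is a natural way to subtract the area of its ends. The orthogonal trajectories of the bowls define maps from one bowl to another that preserve $\Aa$. Hence for each $R>0$ there is a solid of revolution $T_R$, made up of orthogonal trajectories, that meets every bowl in a centered ball of weighted area $R$. The {\bf renormalized area} of $M$ is
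\begin{equation}\label{E-def}
 E(M)=\lim_{R\to\infty}\bigl(\Aa(M\cap T_R)-2R\bigr).
\end{equation}
The limit exists in $(-\infty,\infty]$; see Section~\ref{area-section}.

Our main theorem is the following.

\begin{theorem}\label{main-theorem}
For every $c_-<c_+$, exactly one translating catenoid $C$ has ends $B_{c_-}$ and $B_{c_+}$. If $M\subset\RR^{n+1}$ is any two-ended translator with those ends, then
\[
 E(M)\ge E(C),
\]
with equality only if $M=C$.
\end{theorem}

We now discuss earlier work. Schoen~\cite{schoen} used moving planes to characterize the classical catenoid by its two ends. Osserman and Schiffer~\cite{osserman-schiffer} and Bernstein and Breiner~\cite{bernstein-breiner} characterized pieces of it by sharp length and area inequalities for minimal annuli in a slab of $\RR^3$.

For translators, Mart\'in, Savas-Halilaj and Smoczyk~\cite{mss} adapted Schoen's argument to the case of one end: a complete embedded translator of finite genus with a single end, smoothly asymptotic to a bowl, is a bowl. With three ends there are examples of large genus~\cite{ddn}. With two ends, the reflection argument breaks down, because even the translating catenoid is not a union of two graphs over a vertical hyperplane. Impera and Rimoldi~\cite{impera-rimoldi} proved that complete stable translators have at most one end, so that translating catenoids are unstable. We know of no earlier characterization of translating catenoids among two-ended translators without symmetry.

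Theorem~\ref{main-theorem} settles the least area problem for two-ended translators. It does not give the full analog of Schoen's theorem: we do not know whether there are two-ended translators with $E(M)>E(C)$.

The other new results in this paper are:
\begin{enumerate}
\item Centered balls are the only isoperimetric regions of the bowl for the volume density $e^z$ and the perimeter density $He^z$, where $H$ is the mean curvature of the bowl (Theorem~\ref{isoperimetric-theorem}). This is what replaces moving planes.
\item Every translating catenoid has Morse index one, and it carries the $n$ rapidly decaying Jacobi fields $e^{-z}x_i/r^n$ (Theorem~\ref{index-theorem}). Thus it is a degenerate critical point, and the strict inequality in Theorem~\ref{main-theorem} is not visible in the second variation.
\end{enumerate}

Symmetrization alone does not prove Theorem~\ref{main-theorem}, since the symmetrized hypersurface is not a translator and since $E$ is unbounded below on arbitrary hypersurfaces. We show instead that the hypersurfaces with $E<E(C)$ fall into two separated classes, those with narrow necks and those with wide necks. If a translator violated the theorem, minimizing on one side of it within one of these classes would produce a stable translator that cannot exist. The use of stable hypersurfaces to compare least area with a mountain pass level is familiar in closed manifolds; see for example~\cite{mazet-rosenberg}.

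\section{Preliminaries}\label{preliminaries}

Throughout the paper, $m=n-1$ and $\sigma=\mathcal H^m(\Sph^m)$. We refer to \cite{afp,maggi} for sets of finite perimeter. The second variation of $\Aa$ at a translator is
\[
 Q(\eta)=\int\bigl(|\nabla\eta|^2-|\mathrm{II}|^2\eta^2\bigr)\,d\Aa,
\]
and the translator is {\bf stable} if $Q\ge0$ on compactly supported functions.

The weighted area of a hypersurface of revolution is the length of its profile in the metric
\begin{equation}\label{metric}
 g=F^2(dr^2+dz^2),\qquad F=\sigma r^me^z .
\end{equation}
This metric has Gauss curvature $K=m/(rF)^2>0$. Profiles of translators are its geodesics.

A graph $z=u(r)$ with $u'=\tan\theta$ is a translator if and only if
\begin{equation}\label{angle-ode}
 \theta'=1-\frac mr\tan\theta .
\end{equation}
From now on, $\theta(r)$ denotes the angle of the bowl. The mean curvature of the bowl is $\cos\theta$. Let
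\[
 v(r)=r^me^b\sin\theta,\qquad p(r)=r^me^b\cos\theta .
\]
By~\eqref{angle-ode},
\begin{equation}\label{v-p}
 v'=r^me^b\sec\theta,\qquad p'=\frac mr\,v'>0 .
\end{equation}
In particular, $B_0\cap\{r<R\}$ has weighted area $\sigma v(R)$.

\begin{lemma}\label{bowl-lemma}
For $r>0$, the functions
\[
 \theta,\qquad \frac{\tan\theta}{r},\qquad r^m(n\sin\theta-r\cos\theta)
\]
are positive and have positive derivatives. Also, $r/n\le\tan\theta\le r/m$, and therefore $b\ge r^2/(2n)$.
\end{lemma}

\begin{proof}
The function $y=r^{-1}\tan\theta$ satisfies $y(0)=1/n$ and
\[
 ry'=(1+r^2y^2)(1-my)-y .
\]
Hence $y$ cannot reach $0$ or $1/m$, and so $\theta'=1-my>0$. At any zero of $y'$ with $r>0$, we have $y''=2y^2(1-my)>0$. Thus if $y'(r_1)\le0$, then $y'<0$ on $(0,r_1)$, and so $y<1/n$ there. But then $ry'\ge1-ny>0$, a contradiction. Thus $y'>0$.

Finally, by~\eqref{angle-ode},
\[
 \bigl(r^m(n\sin\theta-r\cos\theta)\bigr)'=r^n\theta'\sin\theta>0. \qedhere
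\]
\end{proof}

The profile of a translating catenoid of neck radius $a$ is a geodesic with a vertical tangent at $r=a$. Its two halves are graphs $u_\pm$ over $[a,\infty)$, whose angles $\theta_\pm$ solve~\eqref{angle-ode} with $\theta_\pm(a)=\pm\pi/2$. Thus $\theta_-<\theta<\theta_+$.

\begin{lemma}\label{catenoid-lemma}
\begin{enumerate}[\upshape(1)]
\item The limits $c_\pm=\lim_{r\to\infty}(u_\pm-b)$ exist, and every pair $c_-<c_+$ occurs for some translating catenoid.
\item Every maximal geodesic of $g$ in $\{r>0\}$ is the profile of a bowl or of a translating catenoid.
\item Translating catenoids are unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=|\theta_\pm-\theta|<\pi$. By~\eqref{angle-ode},
\[
 q'=-\frac mr\,|\tan\theta_\pm-\tan\theta| .
\]
The last factor is at least $q$. It is also at least $(q/\pi)\tan\theta$. Indeed, it equals $\sin q/(\cos\theta\cos\theta_\pm)$, which gives the bound when $q\le\pi/2$; and $q>\pi/2$ happens only for $\theta_-<0$, when the factor exceeds $\tan\theta$. By Lemma~\ref{bowl-lemma},
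\begin{equation}\label{q-decay}
 q\le\pi\min\bigl\{(a/r)^m,\ e^{-m(r-a)/(n\pi)}\bigr\}.
\end{equation}
Hence $|u_\pm'-b'|=-rq'/m$ is integrable, and integration by parts gives
\[
 c_+-c_-=\frac1m\Bigl(\pi a+\int_a^\infty(\theta_+-\theta_-)\,dr\Bigr).
\]
By~\eqref{q-decay} and dominated convergence, this is a continuous function of $a$ that tends to $0$ as $a\to0$. It tends to $\infty$ as $a\to\infty$. Translating vertically gives~(1).

A maximal geodesic with a vertical tangent is the profile of a catenoid. Any other is a graph over $(0,\infty)$. (By~\eqref{angle-ode}, if its angle tended to $\pm\pi/2$ at a positive radius, it would reach that value in finite length.) Let $q$ be the absolute difference between its angle and $\theta$. Then $r^mq$ is nonincreasing and tends to $0$ as $r\to0$, so $q\equiv0$. This proves~(2).

The profile of a catenoid has infinite length in both directions, and $K>0$. Thus the second variation $\int(N'^2-KN^2)$ of length is negative when $N$ is a sufficiently wide cutoff of the constant $1$. This proves~(3).
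\end{proof}

We will use the following coordinates on the halfplane:
\[
 t=z-b(r),\qquad w=\sigma e^tv(r)=F\sin\theta .
\]
By~\eqref{angle-ode}, $dw=F(\cos\theta\,dr+\sin\theta\,dz)$. Hence
\begin{equation}\label{metric-wt}
 g=dw^2+P^2dt^2,\qquad P=P(r,t)=\sigma e^tp(r).
\end{equation}
Let $\xi$ be the upward unit normal to the bowls. Then
\[
 \operatorname{div}(e^z\xi)=0,\qquad \nabla t=\sec\theta\,\xi,\qquad \langle\nabla w,\xi\rangle=0,
\]
and the solids in~\eqref{E-def} are $T_R=\{w<R\}$.

\section{An Isoperimetric Inequality on the Bowl}

For a set $D\subset B_0$ of locally finite perimeter, let
\[
 \Per(D)=\int_{\partial^*D}e^z\cos\theta\,d\mathcal H^{m}.
\]
Thus the centered ball $B_0\cap\{r<R\}$ has perimeter $\sigma p(R)$.

\begin{theorem}\label{isoperimetric-theorem}
If $D\subset B_0$ and $\Aa(D)=\sigma v(R)$, then $\Per(D)\ge\sigma p(R)$. Equality holds only if $D=B_0\cap\{r<R\}$ up to a null set.
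\end{theorem}

As in Chambers's proof of the log-convex density conjecture~\cite{chambers}, we symmetrize a minimizer and study its generating curve. His theorem does not apply here, since the metric is not Euclidean and the two densities differ. The new ingredient is the monotone quantity $Y$ below. The proofs of existence and boundedness follow the usual pattern; cf.~\cite{morgan-pratelli}.

\begin{lemma}\label{tail-lemma}
For each $V_0<\infty$ there is a function $\delta(R)$, defined for large $R$ and tending to $0$ as $R\to\infty$, such that
\[
 \Aa(D\cap\{r>R\})^{m/n}\le\delta(R)\Per(D)\qquad\text{whenever $\Aa(D)\le V_0$.}
\]
\end{lemma}

\begin{proof}
Cover $B_0\cap\{r>R\}$ by intrinsic unit balls $U_i$ with bounded overlap. They are uniformly bi-Lipschitz to Euclidean balls, and on each one $e^z$ and $\cos\theta$ vary by bounded factors. If $R$ is large, then $D$ fills less than half of each $U_i$, because $e^z$ is large there. By the relative isoperimetric inequality,
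\[
 \Per(D;U_i)\ge c\,\Bigl(\inf_{U_i}e^{b/n}\cos\theta\Bigr)\Aa(D\cap U_i)^{m/n}.
\]
By Lemma~\ref{bowl-lemma}, $e^{b/n}\cos\theta\to\infty$ as $r\to\infty$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isoperimetric-theorem}]
{\bf Step 1}: Reduction to a curve.

By Lemma~\ref{tail-lemma}, a minimizing sequence loses no volume at infinity, so there is a set $D$ of least perimeter with the given volume. It suffices to prove that every such $D$ is a centered ball.

First, $D$ is bounded. Let $f(R)=\Aa(D\cap\{r>R\})$. If we remove $D\cap\{r>R\}$ and restore the volume by a small deformation in a fixed compact set, minimality gives
\[
 \Per(D\cap\{r>R\})\le2|f'(R)|+c_1f(R)
\]
for almost all large $R$. By Lemma~\ref{tail-lemma}, $f^{m/n}\le|f'|$ for almost all large $R$. Hence $f$ vanishes for large $R$.

Now replace each set $D\cap\{r=R\}$ by the spherical cap of the same area centered on the positive $x_1$-axis. This preserves $\Aa$. It does not increase $\Per$, which is the Riemannian perimeter for a smooth, rotationally invariant metric; see~\cite{mhh}. If the new set is a centered ball, then so was $D$. Thus we may assume that $D$ is a union of such caps.

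By the regularity theory for almost minimizing sets~\cite{morgan,maggi}, $\partial D$ is smooth except on a closed set of dimension at most $n-8$. By symmetry, that set lies on the $x_1$-axis. A tangent cone at a point of the axis is a minimizing cone of revolution, and hence a hyperplane. Thus $\partial D$ is smooth.

The maximum of $r$ on $\partial D$ is attained on the positive $x_1$-axis. Let $\Sigma$ be the component of $\partial D$ through that point. We will show that $\Sigma$ is a sphere $\{r=R_1\}$. This suffices: then $D\subset\{r\le R_1\}$ and $\Per(D)\ge\sigma p(R_1)$, so $D$ is the whole ball because $p$ is increasing.

{\bf Step 2}: The equation of the curve.

Define $\tau$ by $d\tau=dr/(r\cos\theta)$, so that the metric of the bowl is $r^2(d\tau^2+g_{\Sph^m})$. We compute in the product metric of $\RR\times\Sph^m$. There the perimeter density is $p$ and the volume density is $r^ne^b$. Let
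\[
 \alpha=\sec\theta,\qquad \gamma=(n\sin\theta-r\cos\theta)\tan\theta .
\]
By~\eqref{angle-ode} and~\eqref{v-p}, we have $(\log p)_\tau=m\alpha$ and $\alpha_\tau=(r-m\tan\theta)\tan\theta>0$. Hence
\begin{equation}\label{alpha-identity}
 (\log r\alpha)_\tau=\frac{1+\alpha_\tau}{\alpha}=\alpha-\gamma>0 .
\end{equation}
By Lemma~\ref{bowl-lemma}, the function
\[
 \gamma\,(r\alpha)^{m-1}=r^m(n\sin\theta-r\cos\theta)\cdot\frac{\tan\theta}{r}\cdot\alpha^{m-1}
\]
is positive and has positive derivative. Thus
\begin{equation}\label{gamma-inequality}
 \gamma>0,\qquad \gamma_\tau+(m-1)(\alpha-\gamma)\gamma>0 .
\end{equation}

Let $\varphi\in[0,\pi]$ be the angle in $\Sph^m$ from the positive $x_1$-axis. Parametrize the generating arc $(\tau(s),\varphi(s))$ of $\Sigma$ by arclength, starting at the point where $r$ is largest. For the rest of the proof, primes denote derivatives in $s$. Write
\[
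 \varphi'=\cos\beta,\qquad \tau'=-\sin\beta,\qquad \beta(0)=0 .
\]
The outward normal is $\cos\beta\,\partial_\tau+\sin\beta\,\partial_\varphi$. Since $D$ is a union of caps, $\sin\beta\ge0$, so $0\le\beta\le\pi$. Let
\[
 \kappa_1=\beta',\qquad \kappa_2=\sin\beta\cot\varphi,\qquad \omega=\kappa_1-\kappa_2 .
\]
The mean curvature of $\Sigma$ in the product metric is
\begin{equation}\label{h-forms}
 h=\kappa_1+(m-1)\kappa_2=m\kappa_2+\omega=m\kappa_1-(m-1)\omega .
\end{equation}
The Euler--Lagrange equation is
\begin{equation}\label{euler}
 h=\lambda r\alpha-m\alpha\cos\beta
\end{equation}
for a constant $\lambda$. At $s=0$ we have $h\ge0$, so $\lambda>0$. In particular,
\begin{equation}\label{h-positive}
 h>0\quad\text{wherever $\beta\ge\pi/2$.}
\end{equation}

Differentiating~\eqref{euler} and using \eqref{alpha-identity} and \eqref{h-forms} gives
\begin{align*}
 h'&=-\sin\beta\,\bigl((\alpha-\gamma)h+m\cos\beta-m\alpha\kappa_1\bigr)\\
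   &=\sin\beta\,\bigl(\gamma h-m\cos\beta+(m-1)\alpha\omega\bigr).
\end{align*}
Also, $\kappa_2'=\omega\cos\beta\cot\varphi-\sin\beta\cos\beta$. Since $\omega=h-m\kappa_2$, the function
\[
 Z=\omega\sin^m\varphi
\]
satisfies
\begin{equation}\label{Z-equation}
 Z'=\sin\beta\,\bigl(\gamma h\sin^m\varphi+(m-1)\alpha Z\bigr).
\end{equation}

Note that $Z$ tends to $0$ at both ends of the arc. Indeed, the arc meets the axis orthogonally. At an endpoint other than the tip of the bowl, $\omega$ is bounded and $\sin\varphi\to0$. At the tip, $e^\tau(\cos\varphi,\sin\varphi)$ are smooth conformal coordinates, and $\omega$ is $e^\tau$ times the corresponding Euclidean difference of curvatures. Thus $\omega\to0$ there.

{\bf Step 3}: A monotone quantity.

For $0\le\beta\le\pi/2$, let
\[
 \psi(\beta)=\frac{m}{\sin^m\beta}\int_0^\beta\sin^{m+1}y\,dy .
\]
This function is smooth, $\psi(0)=0$, $\psi>0$ elsewhere, and
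\begin{equation}\label{psi-equation}
 \psi_\beta+m\psi\cot\beta=m\sin\beta .
\end{equation}
On the initial part of the arc where $\beta\le\pi/2$, define
\[
 Y=Z-\gamma\,\psi(\beta)\sin^m\varphi .
\]
By~\eqref{psi-equation},
\[
 (\gamma\psi\sin^m\varphi)'
 =\sin^m\varphi\,\bigl(-\gamma_\tau\psi\sin\beta+\gamma\psi_\beta\,\omega+m\gamma\kappa_2\sin\beta\bigr).
\]
When we subtract this from~\eqref{Z-equation} and write $h=m\kappa_2+\omega$, the terms with $\kappa_2$ cancel. We get
\begin{equation}\label{Y-equation}
 Y'=\Gamma Y+\psi\,(\gamma\Gamma+\gamma_\tau\sin\beta)\sin^m\varphi,
\end{equation}
where
\[
 \Gamma=\bigl(\gamma+(m-1)\alpha\bigr)\sin\beta-\gamma\psi_\beta .
\]
By~\eqref{psi-equation}, $\psi_\beta\le m\sin\beta$, so
\[
 \Gamma\ge(m-1)(\alpha-\gamma)\sin\beta\ge0 .
\]
By~\eqref{gamma-inequality}, the last term in~\eqref{Y-equation} is nonnegative, and it is positive at interior points of the arc where $\beta>0$. Since $Y(0)=0$, it follows that $Y$ is nondecreasing, and that $Y>0$ once $\beta$ has taken a positive value.

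Suppose that $\beta\not\equiv0$. If $\beta<\pi/2$ on the whole arc, then $Z\ge Y$ is eventually bounded below by a positive constant. This is impossible by Step~2.

Otherwise, let $s_1$ be the first time that $\beta=\pi/2$. Then $Z(s_1)\ge Y(s_1)>0$. As long as $\beta\ge\pi/2$, the function $Z$ is nondecreasing, by \eqref{h-positive} and~\eqref{Z-equation}. At any point where $\beta=\pi/2$ and $Z>0$, we have
\[
 m\beta'=h+(m-1)\omega>0 .
\]
Thus $\beta\ge\pi/2$ and $Z\ge Z(s_1)$ for all $s\ge s_1$, which again is impossible.

Hence $\beta\equiv0$, and $\Sigma$ is a centered sphere.
\end{proof}

\section{Renormalized Area}\label{area-section}

Fix $c_-<c_+$, and let
\[
 I=(c_-,c_+),\qquad S=\{c_-<t<c_+\}\subset\RR^{n+1}.
\]
We call $\Omega\subset S$ {\bf admissible} if it has locally finite perimeter in $\RR^{n+1}$ and if the function
\[
 V(t)=\Aa(B_t\setminus\Omega)
\]
is locally integrable on $I$. We think of $B_t\setminus\Omega$ as a slice of the hole in $\Omega$, and we define its {\bf area radius} $\rho(t)$ by
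\[
 \sigma e^tv(\rho(t))=V(t).
\]

Suppose that $M$ is two-ended. The function $t$ has no local extremum on $M$, since otherwise $M$ would be a bowl by the strong maximum principle. Hence its ends $B_{c_\pm}$ are distinct and $M\subset S$. Let $\Omega_M$ be the side of $M$ that lies between the two graphs. Then $\Omega_M\subset S$, and $B_t\setminus\Omega_M$ is bounded, locally uniformly for $t\in I$. Thus $\Omega_M$ is admissible, and its function $V$ is locally bounded.

Let $\zeta:\RR\to[-1,1]$ be smooth and nondecreasing, with $\zeta=\pm1$ near $c_\pm$. Let $\Omega$ be admissible, with outward normal $\nu$. Since $\xi$ is tangent to $\partial T_R$, the divergence theorem for $e^z\zeta(t)\xi$ gives
\begin{equation}\label{truncated}
 \Aa(\partial^*\Omega\cap T_R)-2R
 =\int_{\partial^*\Omega\cap T_R}\bigl(1-\zeta\langle\nu,\xi\rangle\bigr)\,d\Aa-\int_I\zeta'V_R\,dt,
\end{equation}
where $V_R(t)=\Aa((B_t\cap T_R)\setminus\Omega)$. By monotone convergence, the left side has a limit as $R\to\infty$:
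\begin{equation}\label{E-zeta}
 E(\Omega)=\int_{\partial^*\Omega}\bigl(1-\zeta\langle\nu,\xi\rangle\bigr)\,d\Aa-\int_I\zeta'V\,dt\ \in(-\infty,\infty].
\end{equation}
Thus $E(\Omega)$ does not depend on $\zeta$, and $E(M)=E(\Omega_M)$. If we change $\Omega$ in a compact set, then the change in $E$ is the change in weighted boundary area.

\begin{proposition}\label{slicing-proposition}
Let $\Omega$ be admissible with $E(\Omega)<\infty$. Let $\mu$ be the measure on $I$ given by $\mu(J)=\Aa(\partial^*\Omega\cap\{t\in J\})$.
\begin{enumerate}[\upshape(1)]
\item The measure $\mu$ is locally finite, and $V$ has locally bounded variation.
\item As $t_1\downarrow c_-$ and $t_2\uparrow c_+$ through points that are not atoms of $\mu$,
\[
 \mu((t_1,t_2))-V(t_1)-V(t_2)\to E(\Omega).
\]
\item Let $\mu^*$ be the total variation of the vector measure $\bigl(DV,\,P(\rho(t),t)\,dt\bigr)$. Then $\mu\ge\mu^*$. If $\mu=\mu^*$, then $B_t\setminus\Omega$ is a centered ball for almost every $t$.
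\end{enumerate}
\end{proposition}

Here and below, we use a representative of $V$ that is continuous except at the atoms of $DV$. By~\eqref{metric-wt}, $\mu^*$ is arclength on the graph $w=V(t)$, with its jumps filled in.

\begin{proof}
Given a compact $J\subset I$, choose $\zeta$ with $|\zeta|<1$ on $J$. Then~\eqref{E-zeta} shows that $\mu(J)<\infty$. For $\eta\in C^1_c(I)$, the divergence theorem and the coarea formula give
\begin{align*}
 \int_{\partial^*\Omega}\eta(t)\langle\nu,\xi\rangle\,d\Aa&=-\int_I\eta'V\,dt,\\
 \int_{\partial^*\Omega}\eta(t)\sqrt{1-\langle\nu,\xi\rangle^2}\,d\Aa&=\int_I\eta\,\Pi\,dt,
\end{align*}
where
\[
 \Pi(t)=\int_{\partial^*\Omega\cap B_t}e^z\cos\theta\,d\mathcal H^m .
\]
Thus $(DV,\Pi\,dt)$ is the image under $t$ of a unit vector field times the measure $\Aa$ on $\partial^*\Omega$. Hence
\begin{equation}\label{mu-Pi}
 \mu\ge|(DV,\Pi\,dt)| .
\end{equation}
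This proves~(1).

Let $D_t\subset B_0$ be the vertical translate of $B_t\setminus\Omega$. By the slicing theorem for sets of finite perimeter, $\Pi(t)=e^t\Per(D_t)$ for almost every $t$. By Theorem~\ref{isoperimetric-theorem}, $\Pi(t)\ge P(\rho(t),t)$, with equality only for centered balls. This proves~(3).

On $\partial^*\Omega\cap B_{c_\pm}$ we have $\nu=\pm\xi$, so that set does not contribute to~\eqref{E-zeta}. Thus $E(\Omega)$ is the limit of
\[
 \mu((t_1,t_2))-\int_{t_1}^{t_2}\zeta\,DV-\int_{t_1}^{t_2}\zeta'V\,dt .
\]
Integration by parts gives~(2).
\end{proof}

\section{Comparison with the Catenoid}

Let $C$ be any translating catenoid with ends $B_{c_-}$ and $B_{c_+}$, and let $a$ be its neck radius. For an admissible $\Omega$, let
\[
 \Lambda(\Omega)=\int_I\bigl(P(a,t)-P(\rho(t),t)\bigr)_+\,dt .
\]
Thus $\Lambda(\Omega)=0$ if and only if $\rho\ge a$ almost everywhere. The integrand is a bounded, uniformly continuous function of $(V(t),t)$.

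\begin{theorem}\label{comparison-theorem}
The renormalized area $E(C)$ is finite. If $\Omega$ is admissible and $\essinf\rho\le a$, then
\[
 E(\Omega)\ge E(C)-\Lambda(\Omega).
\]
If equality holds, then $B_t\setminus\Omega$ is a centered ball for almost every $t$.
\end{theorem}

\begin{proof}
We calibrate by the vertical translates of the two halves of $C$. Define
\[
 G_\pm=\begin{cases}
 F\sin\theta_\pm(r)&\text{if $r\ge a$},\\
 \pm\bigl(w\sin\theta(a)+P(a,t)\cos\theta(a)\bigr)&\text{if $r\le a$}.
 \end{cases}
\]
For $r\ge a$, equation~\eqref{angle-ode} gives $dG_\pm=F(\cos\theta_\pm\,dr+\sin\theta_\pm\,dz)$, that is,
\begin{equation}\label{dG-outside}
 dG_\pm=\cos(\theta_\pm-\theta)\,dw+\sin(\theta_\pm-\theta)\,P\,dt .
\end{equation}
For $r\le a$,
\begin{equation}\label{dG-inside}
 dG_\pm=\pm\bigl(\sin\theta(a)\,dw+\cos\theta(a)\,P(a,t)\,dt\bigr).
\end{equation}
The values and the differentials agree at $r=a$, so $G_\pm$ is a $C^1$ function of $(w,t)$. Note that
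\begin{equation}\label{G-sum}
 G_++G_-=0\quad\text{for $r\le a$.}
\end{equation}

We can write $G_\pm-w=e^tk_\pm(r)$. Since $|\partial_wG_\pm|\le1$, the function $k_\pm$ is nonincreasing. Along the corresponding half of $C$, the function $G_\pm$ increases at unit speed and $w$ is $1$-Lipschitz, so $e^tk_\pm$ is nondecreasing there. Since $t$ is bounded on $C$, it follows that $k_\pm$ has a finite limit $k_\pm^\infty$, and
\begin{equation}\label{G-lower}
 G_\pm\ge w+e^tk_\pm^\infty\quad\text{everywhere.}
\end{equation}
For large $R$, the profile of $C\cap T_R$ is an arc whose endpoints $e_\pm$ have $w=R$. By~\eqref{G-sum}, its length is $G_+(e_+)+G_-(e_-)$. Hence
\begin{equation}\label{E-C}
 E(C)=e^{c_+}k_+^\infty+e^{c_-}k_-^\infty .
\end{equation}

Now let $\Omega$ be as in the theorem. We may assume that $E(\Omega)<\infty$. Let $g_\pm(t)=G_\pm(V(t),t)$. By \eqref{dG-outside}, \eqref{dG-inside} and the chain rule for functions of bounded variation,
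\[
 |Dg_\pm|\le\mu^*+\bigl(P(a,t)-P(\rho(t),t)\bigr)_+\,dt .
\]
Let $t_1<t_0<t_2$ be points that are not atoms of $\mu$. Use $g_-$ on $(t_1,t_0)$ and $g_+$ on $(t_0,t_2)$ to get
\[
 \mu^*((t_1,t_2))+\Lambda(\Omega)\ge g_-(t_1)+g_+(t_2)-(g_++g_-)(t_0).
\]
Apply~\eqref{G-lower} at $t_1$ and $t_2$, and let $t_1\to c_-$ and $t_2\to c_+$. By~\eqref{E-C} and Proposition~\ref{slicing-proposition},
\[
 E(\Omega)+\Lambda(\Omega)\ge E(C)+(\mu-\mu^*)(I)-(g_++g_-)(t_0).
\]
Since $\essinf\rho\le a$, by~\eqref{G-sum} we can choose $t_0$ so that the last term is arbitrarily small. Both assertions now follow from Proposition~\ref{slicing-proposition}(3).
\end{proof}

\begin{corollary}\label{gap-corollary}
If $\eps>0$ and $E(\Omega)\le E(C)-\eps$, then either $\Lambda(\Omega)=0$ or $\Lambda(\Omega)\ge\eps$.
\end{corollary}

\section{Non-existence of Stable Translators with a Hole}

We say that a set is {\bf locally minimizing} if each point of $\RR^{n+1}$ has a neighborhood in which the set minimizes weighted boundary area. The boundary of such a set is a smooth translator except on a closed set of dimension at most $n-7$. Conversely, each side of a smooth, properly embedded translator is locally minimizing.

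For smooth boundaries, the following theorem can also be deduced from~\cite{impera-rimoldi}. We need to allow singularities, so we give a direct proof.

\begin{theorem}\label{stable-theorem}
Let $\Omega$ be admissible and locally minimizing, with $E(\Omega)<\infty$. If the regular part $\Sigma$ of $\partial\Omega$ is stable, then $\Omega=S$ up to a null set.
\end{theorem}

\begin{proof}
Let $X$ be an infinitesimal rotation of $\RR^n$, regarded as a horizontal vector field. Then $f=\langle X,\nu\rangle$ is a Jacobi field on $\Sigma$. We have $\langle X,\xi\rangle=0$, and $r^2\le2n(z-c_-)$ on $\overline S$. Hence
\[
 f^2\le c_1r^2\bigl(1-\langle\nu,\xi\rangle^2\bigr)\le c_2(z-c_-)\bigl(1-\zeta\langle\nu,\xi\rangle\bigr).
\]
Let $\chi$ be a cutoff function of $z$ that is $1$ for $z\le L$ and $0$ for $z\ge2L$, with $|\nabla\chi|\le2/L$. It has compact support in $\overline S$. By~\eqref{E-zeta},
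\[
 \int_\Sigma f^2|\nabla\chi|^2\,d\Aa=O(1/L).
\]
The function $f$ is locally bounded, and the singular set has zero capacity because it has zero $\mathcal H^{n-2}$-measure. Thus there are compactly supported Lipschitz functions $\chi_i$ on $\Sigma$, eventually equal to $1$ on each compact subset, such that
\[
 Q(\chi_i|f|)=Q(\chi_if)=\int_\Sigma f^2|\nabla\chi_i|^2\,d\Aa\to0 .
\]
Since $Q\ge0$, the Cauchy--Schwarz inequality for $Q$ shows that $|f|$ is a weak solution of the Jacobi equation. By the strong maximum principle, on each component $\Sigma'$ of $\Sigma$ the function $f$ vanishes everywhere or nowhere.

Because the singular set is small, $\Sigma'$ has no boundary as a current. For any compactly supported function $\eta(z)$, the field $\eta(z)X$ is divergence free and has compact support in $\overline S$. Therefore
\[
 \int_{\Sigma'}\eta(z)f\,d\mathcal H^n=0 .
\]
Thus $f$ vanishes somewhere on $\Sigma'$, and so $f\equiv0$.

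This holds for every $X$, so $\Omega$ is rotationally invariant. Its singular set is then invariant as well, and hence lies on the axis. By Lemma~\ref{catenoid-lemma}(2) and (3), $\partial\Omega$ is a union of bowls. Thus, for almost every $t$, the set $B_t\setminus\Omega$ is either null or all of $B_t$. Since $V$ is finite almost everywhere, $\Omega=S$.
\end{proof}

\begin{proposition}\label{one-sided-proposition}
Let $M$ be a two-ended translator with ends $B_{c_-}$ and $B_{c_+}$. Let $\Omega_0$ be admissible, with $E(\Omega_0)<E(C)$.
\begin{enumerate}[\upshape(1)]
\item If $\Omega_0\supset\Omega_M$, then $\Lambda(\Omega_0)>0$.
\item If $\Omega_0\subset\Omega_M$, then $\Lambda(\Omega_0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps=E(C)-E(\Omega_0)$. If (1) fails, let $\mathcal C$ be the class of admissible sets $\Omega$ such that
\[
 \Omega\supset\Omega_M,\qquad \Lambda(\Omega)=0 .
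\]
If (2) fails, let $\mathcal C$ be the class of admissible sets $\Omega$ such that
\[
 \Omega\subset\Omega_M,\qquad \Lambda(\Omega)\ge\eps .
\]
By Corollary~\ref{gap-corollary}, $\Omega_0\in\mathcal C$ in both cases. In neither case does $S$ belong to $\mathcal C$.

Take a sequence that minimizes $E$ in $\mathcal C$. Its functions $V$ are locally uniformly bounded. In the first case this is because $\Omega\supset\Omega_M$, and in the second case it follows from Lemma~\ref{volume-bound-lemma}. By Theorem~\ref{compactness-theorem}, there is a minimizer $\Omega_*\in\mathcal C$, and $E(\Omega_*)\le E(C)-\eps$.

The inclusion constraints have the form $O_1\subset\Omega\subset O_2$, where $(O_1,O_2)$ is $(\Omega_M,S)$ or $(\emptyset,\Omega_M)$. We claim that, for admissible $\Omega$,
\begin{equation}\label{local-min}
 E(\Omega)\ge E(\Omega_*)\quad\text{if $O_1\subset\Omega\subset O_2$ and $|\Lambda(\Omega)-\Lambda(\Omega_*)|<\eps$.}
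\end{equation}
Indeed, if $E(\Omega)<E(\Omega_*)$, then Corollary~\ref{gap-corollary} shows that $\Omega\in\mathcal C$, contradicting minimality. The condition on $\Lambda$ in~\eqref{local-min} holds for all changes of $\Omega_*$ in a sufficiently small ball, and for all sufficiently small compactly supported deformations.

Next we show that $\Omega_*$ is locally minimizing. Let $\Omega$ differ from $\Omega_*$ only inside a small ball in which $O_1$ and $O_2$ are minimizing. Write $\mathcal P$ for weighted boundary area in that ball. Then
\[
 \mathcal P(\Omega\cup O_1)+\mathcal P(\Omega\cap O_1)\le\mathcal P(\Omega)+\mathcal P(O_1).
\]
The set $\Omega\cap O_1$ is a competitor for $O_1$, so $\mathcal P(\Omega\cup O_1)\le\mathcal P(\Omega)$. In the same way, intersecting with $O_2$ does not increase $\mathcal P$. By~\eqref{local-min},
\[
 \mathcal P(\Omega_*)\le\mathcal P\bigl((\Omega\cup O_1)\cap O_2\bigr)\le\mathcal P(\Omega).
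\]

Finally, the regular part of $\partial\Omega_*$ is stable. By the strong maximum principle, each of its components either is disjoint from $M\cup\partial S$, or is contained in one of the disjoint hypersurfaces $M$, $B_{c_-}$ and $B_{c_+}$. In either case, small compactly supported deformations toward one of its two sides respect the constraints. By~\eqref{local-min}, $Q(\eta)\ge0$ for all $\eta\ge0$. Since $Q(\eta)=Q(|\eta|)$, the component is stable.

By Theorem~\ref{stable-theorem}, $\Omega_*=S$. This is a contradiction, since $S\notin\mathcal C$.
\end{proof}

\section{The Least Area Theorem}

\begin{theorem}\label{least-area-theorem}
Let $C$ be a translating catenoid, and let $M$ be a two-ended translator with the same ends. If $E(M)\le E(C)$, then $M=C$.
\end{theorem}

\begin{proof}
Since $\Omega_M\ne S$, Theorem~\ref{stable-theorem} shows that $M$ is unstable. Choose a smooth, compactly supported $\eta\ge0$ with $Q(\eta)<0$. Let $\Omega_s$ be the region obtained from $\Omega_M$ by moving its boundary by $s\eta\nu$. For small $s\ne0$, this region is admissible and
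\[
 E(\Omega_s)<E(M)\le E(C).
\]
By Proposition~\ref{one-sided-proposition},
\begin{equation}\label{two-sides}
 \Lambda(\Omega_s)>0\ \text{ for small $s>0$},\qquad \Lambda(\Omega_s)=0\ \text{ for small $s<0$}.
\end{equation}

We claim that the functions $V$ of the sets $\Omega_s$ converge uniformly to that of $\Omega_M$ as $s\to0$. Let $N_\delta$ be the closed $\delta$-neighborhood of the support of $\eta$. Since $M$ is connected and real analytic and is not a bowl, $\Aa(M\cap B_t)=0$ for every $t$. Thus the upper semicontinuous functions $t\mapsto\Aa(N_\delta\cap B_t)$ decrease to $0$ as $\delta\to0$. By Dini's theorem they do so uniformly, which proves the claim.

By the claim and~\eqref{two-sides}, the area radius $\rho$ of $\Omega_M$ satisfies
\[
 \essinf\rho=a .
\]
In particular, $\Lambda(\Omega_M)=0$. Theorem~\ref{comparison-theorem} now gives $E(M)\ge E(C)$, so equality holds. Hence almost every slice $B_t\setminus\Omega_M$ is the centered ball of radius $\rho(t)$.

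Thus $M$ is rotationally invariant, and its distance from the axis is $a$. By Lemma~\ref{catenoid-lemma}(2), it is a translating catenoid of neck radius $a$, and so it is a vertical translate of $C$. Since it has the same ends as $C$, it is equal to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
By Lemma~\ref{catenoid-lemma}(1), there is a translating catenoid with the given ends. If $C$ and $C'$ are two of them, with $E(C')\le E(C)$, then $C'=C$ by Theorem~\ref{least-area-theorem}. The remaining assertion is Theorem~\ref{least-area-theorem}.
\end{proof}

\begin{corollary}
The separation $c_+-c_-$ of the ends of a translating catenoid is a strictly increasing function of its neck radius.
\end{corollary}

\begin{proof}
The function is injective by Theorem~\ref{main-theorem}. By the proof of Lemma~\ref{catenoid-lemma}, it is continuous and positive, and it tends to $0$ as $a\to0$.
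\end{proof}

\section{The Index of the Catenoid}

The {\bf Morse index} of a translator is the supremum of the dimensions of spaces of compactly supported functions on which $Q$ is negative definite.

\begin{theorem}\label{index-theorem}
Every translating catenoid in $\RR^{n+1}$ has Morse index one. The functions $e^{-z}x_i/r^n$, $1\le i\le n$, are Jacobi fields on it.
\end{theorem}

\begin{proof}
The form $Q$ splits according to spherical harmonics. Let $\Phi$ be a spherical harmonic on $\Sph^m$ with eigenvalue $\lambda$ and mean square $1$. Let $\ell$ be $g$-arclength along the profile, and let $F$ and $K$ be as in Section~\ref{preliminaries}. Then
\begin{equation}\label{modes}
 Q\bigl(F^{-1}N(\ell)\,\Phi\bigr)=\int\Bigl(N_\ell^2+\Bigl(\frac\lambda m-1\Bigr)KN^2\Bigr)\,d\ell .
\end{equation}
Indeed, for $\lambda=0$ this is the second variation of length. In general, the angular derivatives add $\lambda N^2/(rF)^2=(\lambda/m)KN^2$ to the integrand.

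If $\Phi$ is not constant, then $\lambda\ge m$, so~\eqref{modes} is nonnegative. If $\lambda=m$, then $N\equiv1$ solves its Euler--Lagrange equation. This gives the stated Jacobi fields.

Now consider rotationally invariant functions. The Jacobi field $\langle\nu,\ee_{n+1}\rangle$ vanishes only on the neck, so $Q\ge0$ on the functions that vanish there. They form a subspace of codimension one. Thus the index is at most one, and by Lemma~\ref{catenoid-lemma}(3) it is exactly one.
\end{proof}

For rotationally invariant self-shrinkers, the reciprocal of the conformal factor gives explicit eigenfunctions in the same way; see Berchenko-Kogan~\cite{berchenko-kogan}.

\section{Appendix: Compactness}

\begin{lemma}\label{volume-bound-lemma}
Let $E_0<\infty$. For the admissible sets $\Omega$ with $E(\Omega)\le E_0$ and $\Lambda(\Omega)>0$, the functions $V$ are uniformly bounded on each compact subset of $I$.
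\end{lemma}

\begin{proof}
We use only points of $I$ that are not atoms of $\mu$. Since $\Lambda(\Omega)>0$, there is a point $t_0$ with $V(t_0)\le V_0:=\sigma e^{c_+}v(a)$. By Proposition~\ref{slicing-proposition}(2),
\[
 E(\Omega)+2V(t_0)=(\mu-DV)((t_0,c_+))+(\mu+DV)((c_-,t_0)).
\]
Since $\mu\ge|DV|$, the measures on the right are nonnegative. Thus each term is at most $E_1:=|E_0|+2V_0$.

By Lemma~\ref{bowl-lemma}, $P=w\cot\theta\ge mw/r$, and $w$ grows faster than any power of $r$ in $S$. Hence there is an $N_0\ge1$ such that $P\ge w^{3/4}$ on $S\cap\{w\ge N_0\}$.

Suppose that $t_1>t_0$ and that $V(t_1)\ge N+E_1$, where $N\ge N_0$. Then $V\ge N$ on $(t_1,c_+)$. Consider
\[
 G(w,t)=w+2N^{1/2}w^{-1/2}+N^{1/4}t\qquad(w\ge N).
\]
Let $y=N^{1/4}w^{-3/4}\le1$. Then
\[
 G_w^2+P^{-2}G_t^2\le(1-y^2)^2+y^2\le1 .
\]
Thus the variation of $G(V(t),t)$ is at most $\mu^*\le\mu$. For $t_2>t_1$, it follows that
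\[
 E_1\ge(\mu-DV)((t_1,t_2))\ge N^{1/4}(t_2-t_1)-2 .
\]
Letting $t_2\to c_+$ gives $N\le(E_1+2)^4(c_+-t_1)^{-4}$. For $t_1<t_0$, use the same argument with $t$ replaced by $-t$ in $G$.
\end{proof}

\begin{theorem}\label{compactness-theorem}
Let $\Omega_i$ be admissible sets with $\sup_iE(\Omega_i)<\infty$. Suppose that their functions $V_i$ are uniformly bounded on compact subsets of $I$. Then, after passing to a subsequence, the $\Omega_i$ converge in $L^1_{\rm loc}$ to an admissible set $\Omega$, and
\[
 E(\Omega)\le\liminf E(\Omega_i),\qquad \Lambda(\Omega)=\lim\Lambda(\Omega_i).
\]
\end{theorem}

\begin{proof}
For each choice of $\zeta$, both integrals in~\eqref{E-zeta} are bounded independently of $i$. By~\eqref{truncated}, the perimeters of the $\Omega_i$ are locally bounded, so a subsequence converges in $L^1_{\rm loc}$ to a set $\Omega\subset S$ of locally finite perimeter.

Let $J\subset I$ be compact. Choosing $\zeta$ with $|\zeta|<1$ on $J$ shows that $\mu_i(J)$ is bounded. Apply Lemma~\ref{tail-lemma} to the slices. Since the $V_i$ are bounded on $J$, inequality~\eqref{mu-Pi} gives
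\[
 \int_J\Aa\bigl((B_t\setminus\Omega_i)\cap\{r>R\}\bigr)\,dt
 \le c_J\,\delta(R)\int_J\Pi_i\,dt\le c_J\,\delta(R)\,\mu_i(J).
\]
The right side tends to $0$ as $R\to\infty$, uniformly in $i$. Hence $V_i\to V$ in $L^1(J)$. It follows that $\Omega$ is admissible, that $\Lambda(\Omega_i)\to\Lambda(\Omega)$, and that the second integral in~\eqref{E-zeta} converges.

The integrand $e^z(|\nu|-\zeta\langle\nu,\xi\rangle)$ of the first integral is continuous and nonnegative, and it is convex and positively $1$-homogeneous in $\nu$. By Reshetnyak's theorem~\cite[Theorem~2.38]{afp}, that integral is lower semicontinuous.
\end{proof}

\begin{thebibliography}{MHH11}

\bibitem[AW94]{altschuler-wu}
S.~J. Altschuler and L.~F. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 101--111.

\bibitem[AFP00]{afp}
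L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BK21]{berchenko-kogan}
Y.~Berchenko-Kogan, \emph{Bounds on the index of rotationally symmetric self-shrinking tori}, Geom. Dedicata \textbf{213} (2021), 83--106.

\bibitem[BB14]{bernstein-breiner}
J.~Bernstein and C.~Breiner, \emph{A variational characterization of the catenoid}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 215--232.

\bibitem[Ch19]{chambers}
G.~R. Chambers, \emph{Proof of the log-convex density conjecture}, J. Eur. Math. Soc. \textbf{21} (2019), 2301--2332.

\bibitem[CSS07]{css}
J.~Clutterbuck, O.~C. Schn\"urer, and F.~Schulze, \emph{Stability of translating solutions to mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{29} (2007), 281--293.

\bibitem[DdPN17]{ddn}
J.~D\'avila, M.~del Pino, and X.~H. Nguyen, \emph{Finite topology self-translating surfaces for the mean curvature flow in $\RR^3$}, Adv. Math. \textbf{320} (2017), 674--729.

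\bibitem[Il94]{ilmanen}
T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem[IR17]{impera-rimoldi}
D.~Impera and M.~Rimoldi, \emph{Rigidity results and topology at infinity of translating solitons of the mean curvature flow}, Commun. Contemp. Math. \textbf{19} (2017); arXiv:1410.1139.

\bibitem[Ma12]{maggi}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[MSS15]{mss}
F.~Mart\'in, A.~Savas-Halilaj, and K.~Smoczyk, \emph{On the topology of translating solitons of the mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2853--2882.

\bibitem[MR17]{mazet-rosenberg}
L.~Mazet and H.~Rosenberg, \emph{Minimal hypersurfaces of least area}, J. Differential Geom. \textbf{106} (2017), 283--316.

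\bibitem[Mo03]{morgan}
F.~Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem[MHH11]{mhh}
F.~Morgan, S.~Howe, and N.~Harman, \emph{Steiner and Schwarz symmetrization in warped products and fiber bundles with density}, Rev. Mat. Iberoam. \textbf{27} (2011), 909--918.

\bibitem[MP13]{morgan-pratelli}
F.~Morgan and A.~Pratelli, \emph{Existence of isoperimetric regions in $\RR^n$ with density}, Ann. Global Anal. Geom. \textbf{43} (2013), 331--365.

\bibitem[OS75]{osserman-schiffer}
R.~Osserman and M.~Schiffer, \emph{Doubly-connected minimal surfaces}, Arch. Rational Mech. Anal. \textbf{58} (1975), 285--307.

\bibitem[Sc83]{schoen}
R.~Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

\end{thebibliography}

\end{document}
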